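\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\p}[2]{[#1\,|\,#2]}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Adjacent residues and decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be obtained from a partition $\mu$ by moving $k_r$ nodes of $e$-residue $r$, for each $r$. We show that the decomposition numbers of $q$-Schur algebras for all such pairs are the same in characteristic $p$ as in characteristic $0$ if and only if $k_{r-1}+k_{r+1}\le 1$ whenever $k_r>0$. Under this condition we give a positive closed formula for them and for their $v$-analogues. For $e\ge3$ the formula covers every move of two nodes, whereas moves of three nodes can depend on the characteristic at every prime.
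\end{abstract}

\maketitle

\section{Introduction}

The decomposition numbers $d^l_{\lambda\mu}$ of the symmetric groups and the $q$-Schur algebras are very hard to compute when the characteristic $l$ is positive. In characteristic zero they are the values at $v=1$ of the polynomials $d_{\lambda\mu}(v)$ that describe the canonical basis of the Fock space of $U_v(\widehat{\mathfrak{sl}}_e)$ \cite{VV}. Two problems therefore arise for any family of pairs $(\lambda,\mu)$: to find $d_{\lambda\mu}(v)$ without recursion, and to decide whether $d^l_{\lambda\mu}=d^0_{\lambda\mu}$.

Both have been solved in several cases where $\lambda$ arises from $\mu$ by moving nodes. Kleshchev \cite{K} treated one node, and Chuang, Miyachi and Tan \cite{CMT} found the corresponding polynomial. Tan and Teo \cite{TT} treated any number of nodes of a single residue. Chuang and Tan \cite{CT} allowed several residues, provided that no two are adjacent, and Bowman and Speyer \cite{BS} extended this to diagrammatic Cherednik algebras over arbitrary fields. These results all rest on the combinatorics of $\mathfrak{sl}_2$, and they leave open the case of two nodes with adjacent residues.

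In this paper we solve that case and determine exactly how far results of this kind can go. Say that $(\lambda,\mu)$ has \emph{move vector} $\bk=(k_r)_{r\in\Z_e}$ if each of $[\mu]\setminus[\lambda]$ and $[\lambda]\setminus[\mu]$ contains $k_r$ nodes of residue $r$. Every pair in a block has a move vector. Call $\bk$ \emph{sparse} if
\[
k_{r-1}+k_{r+1}\le 1\quad\text{whenever } k_r>0 .
\]
For every $e\geq 2$ and every admissible $l>0$, we prove that $d^l_{\lambda\mu}=d^0_{\lambda\mu}$ for all pairs with move vector $\bk$ if and only if $\bk$ is sparse (Theorem \ref{T:class}). The same criterion holds for Hecke algebras and symmetric groups. In the sparse case $d_{\lambda\mu}(v)$ is a sum of powers of $v$ indexed by explicit walks, and $d^l_{\lambda\mu}$ is the number of these walks. The formula also applies to arbitrarily many nodes of two adjacent residues, under a local condition on how their moves overlap (Theorem \ref{T:formula}).

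We first pass to tensor products of exterior powers. For canonical bases this step is due to Chuang and Tan \cite{CT}. In positive characteristic it is an application of the uniqueness theorem of Losev and Webster \cite{LW}, who also relate their categories to $q$-Schur algebras. We then derive the formula from local relations that hold in every characteristic. For $\mathfrak{sl}_2$ these relations amount to the recursion of Lascoux and Sch\"utzenberger \cite{LS}, and for $\mathfrak{sl}_3$ they are modelled on the growth rules of Khovanov and Kuperberg \cite{KK}. Our counterexamples use intersection forms, as in the work of Williamson \cite{Wi}. Their shapes were suggested by the hexagonal web of \cite{KK} and by Leclerc's imaginary vectors \cite{Le}. Torsion at every prime in type $A$ was already known from work of Polo and Williamson (see \cite{Wi}); the new point is that three moved nodes suffice.

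Section \ref{S:prelim} collects the background and carries out the passage to tensor products. Section \ref{S:setup} defines the walks. In Section \ref{S:main} we deduce the main results from two theorems about tensor products, which are proved in Sections \ref{S:walk} and \ref{S:bad}.

\section{Preliminaries}\label{S:prelim}

\subsection{Decomposition numbers}
Let $\mathbb F$ be an algebraically closed field of characteristic $l\ge0$, and let $q\in\mathbb F^*$ have quantum characteristic $e\ge2$. Thus $l=0$, or $l=e$, or $l$ is a prime not dividing $e$; we call these $l$ \emph{admissible}. The node $(i,j)$ has content $j-i$, and its residue is its content modulo $e$. With the conventions of \cite{TT}, let $d^l_{\lambda\mu}=[\Delta^\lambda:L^\mu]$ be the decomposition numbers of the $q$-Schur algebra. If $\mu$ is $e$-regular, $d^l_{\lambda\mu}$ is also the decomposition number $[S^\lambda:D^\mu]$ of the Hecke algebra. We use the following facts.
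\begin{itemize}
\item[(D1)] If $d^l_{\lambda\mu}\neq0$, then $\lambda$ is below $\mu$ in the Jantzen order: it is obtained by repeatedly removing a rim hook of length divisible by $e$ and attaching one of the same length lower down (see \cite{M}).
\item[(D2)] If the first $j$ rows of $\lambda$ and $\mu$ have the same total size, then $d^l_{\lambda\mu}$ is the product of the decomposition numbers for these rows and for the remaining rows. Equal first columns may be deleted without changing $d^l_{\lambda\mu}$ or $d_{\lambda\mu}(v)$. See \cite[\S4.2]{D} and \cite{removal}.
\item[(D3)] We have $d^l_{(e-1,1),(e)}=1$. If $l>0$ and $n=e(l+1)-1$, then $d^l_{(n-e,e),(n)}=1$ and $d^0_{(n-e,e),(n)}=0$. These are cases of James's formula for two-part partitions \cite{J1,J2}.
\end{itemize}

\subsection{Words}
Fix $m\ge2$. A \emph{letter} is a subset of $\{1,\dots,m\}$; empty and full letters are always discarded from words. The words $\ba=a_1\cdots a_n$ with given sizes $|a_i|$ form the standard basis of the $U_v(\mathfrak{sl}_m)$-module $\Lambda^{|a_1|}\otimes\dots\otimes\Lambda^{|a_n|}$. For the residue $r$, a letter has sign $+$ if it contains $r$ but not $r+1$, and sign $-$ if it contains $r+1$ but not $r$. The operator $f_r$ is the sum over all ways of changing $r$ to $r+1$ in a letter of sign $+$. Each term is weighted by $v^N$, where $N$ is the number of later signs $+$ minus the number of later signs $-$.

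A \emph{pair} $\p\ba\bb$ consists of two words with $|a_i|=|b_i|$ for all $i$. It is the concatenation of its \emph{columns} $\p{a_i}{b_i}$, and we abbreviate $\p ss$ to $[s]$. Its \emph{flux} is
\[
\delta^r_i=\sum_{j\le i}\big(|a_j\cap[1,r]|-|b_j\cap[1,r]|\big)\qquad(1\le r<m,\ 0\le i\le n).
\]
Write $\ba\succeq\bb$ if all $\delta_i^r\ge0$ and all $\delta^r_n=0$. Let $G_v(\ba)=\sum_{\bb}D_v\p\ba\bb\,\bb$ be Lusztig's canonical basis \cite[\S27.3]{Lu}. It is bar-invariant, congruent to $\ba$ modulo $v$, and supported on words $\bb\preceq\ba$.

\subsection{Tensor product algebras}
To a sequence of dominant weights, Webster attaches a graded diagram algebra $T=\tilde T/K$. Its idempotents are \emph{loadings}: sequences of red strands, labelled by the given weights, and black strands, coloured by $1,\dots,m-1$. The ideal $K$ is generated by the loadings that begin with a black strand. We write $r^{(k)}$ for a thick black strand, or divided power \cite{KLMS}. The following results, from \cite[Chapters 4 and 5]{We} and \cite{LW}, hold over every field.
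\begin{itemize}
\item[(W1)] The Grothendieck group of graded projectives is the integral form of the tensor product of the corresponding simple modules. The class of the projective attached to a loading is read from left to right: $r^{(k)}$ applies $f_r^{(k)}$, and a red strand tensors on the right with a highest weight vector. Graded dimensions of Hom spaces between these projectives are given by the Shapovalov form. For fundamental weights they are computed by taking the words to be orthonormal.
\item[(W2)] The category $T$-mod is a tensor product categorification in the sense of \cite[\S3.2]{LW}. The class of an indecomposable projective is a tensor product of such classes for the single factors, plus a nonnegative combination of such tensors with strictly lower sequences of weights.
\item[(W3)] Let $\epsilon$ be the sum of the loadings with no black strand between two given consecutive red strands. Then $\epsilon T\epsilon$ is the algebra in which these are replaced by one red strand, labelled by the sum of their weights.
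\end{itemize}
Consequently, for fundamental weights, the ungraded indecomposable projectives over $\mathbb F$ have classes
\[
G_l(\ba)=\sum_{\bb\preceq\ba}D_l\p\ba\bb\,\bb,\qquad D_l\p\ba\ba=1.
\]
By (W1) the integral form of $T$ is free. Lifting idempotents therefore gives
\begin{equation}\label{E:adj}
G_l(\ba)=\sum_{\bb}\alpha_{\bb\ba}\,G_0(\bb),\qquad \alpha_{\bb\ba}\in\mathbb N_0,\quad\alpha_{\ba\ba}=1 .
\end{equation}

\subsection{From partitions to words}
Let $J\subsetneq\Z_e$. A \emph{component} of $J$ is a maximal set $I=\{s+1,\dots,s+m-1\}$ of consecutive residues in $J$. For a partition $\lambda$, put $\beta=\{\lambda_i-i\mid i\ge1\}$. Let $w_I(\lambda)$ be the word formed by the letters
\[
\{x\in[1,m]\mid s+x-1+je\in\beta\}\qquad(j\in\Z),
\]
in order of increasing $j$. Adding a node of residue $s+r$ changes $r$ to $r+1$ in one letter.

Suppose that $\lambda$ and $\mu$ lie in one block and have the same nodes of residues outside $J$. Then $\pi_I=\p{w_I(\mu)}{w_I(\lambda)}$ is a pair. The increments of its flux $\delta^r$ are the differences between the numbers of nodes of $\lambda$ and of $\mu$ on the diagonals of residue $s+r$. Hence
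\begin{equation}\label{E:rise}
k_{s+r}=\text{the total rise of }\delta^r=\sum_i\max(\delta^r_i-\delta^r_{i-1},0).
\end{equation}

\begin{prop}\label{P:red}
In this situation $d_{\lambda\mu}(v)=\prod_I D_v(\pi_I)$ and $d^l_{\lambda\mu}=\prod_I D_l(\pi_I)$, where $I$ runs over the components of $J$.
\end{prop}

\begin{proof}
The first equality is the main theorem of \cite{CT}, combined with the factorisation over components proved there.

For the second, we use $r$-induction and $r$-restriction on the module categories of the $q$-Schur algebras. These functors are exact and biadjoint, and they send $\Delta^\nu$ to a module filtered by the Weyl modules obtained by adding or removing an $r$-node. They form a categorical $\widehat{\mathfrak{sl}}_e$-action. For $q=1$ see \cite{HY}. For $q\neq1$ see \cite{Wa}; the required natural transformations lift from the Hecke algebras as in \cite{Sh}, because the Schur functor is fully faithful on projectives.

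Let $C_\nu(t)$ count the nodes of $\nu$ with content in $t+e\mathbb N_0$. By (D1), $d^l_{\nu\kappa}\ne0$ implies $C_\kappa\ge C_\nu$. Let $\Pi$ be the set of partitions $\nu$, of any size, with $C_\nu(t)\ge C_\mu(t)$ for all $t$ whose residue is outside $J$. Let $\Gamma\subseteq\Pi$ be the finite subset where all these inequalities are equalities. Both $\Pi$ and $\Pi\setminus\Gamma$ are closed upwards in the Jantzen order, and closed under adding and removing nodes with residue in $J$. They therefore index Serre subcategories that are stable under the functors for $r\in J$. The quotient of the first by the second is a highest weight category with standard objects $\Delta^\nu$ $(\nu\in\Gamma)$, unchanged decomposition numbers, and a categorical action of $\bigoplus_I\mathfrak{sl}_{|I|+1}$.

The map $\nu\mapsto(w_I(\nu))_I$ identifies $\Gamma$ with the standard basis of a tensor product of minuscule modules. Within a block, $C_\kappa\geq C_\nu$ says that $w_I(\kappa)\succeq w_I(\nu)$ for all $I$. This is axiom (TPC1) of \cite{LW}. Axiom (TPC2) holds because each stratum is the category of vector spaces and each factor is minuscule. Axiom (TPC3) is the branching rule above. The outer tensor product of Webster's categories for the components satisfies the same axioms. By \cite[Theorem A]{LW}, two such categorifications are equivalent, compatibly with the labels of the standard objects. The second equality follows.
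\end{proof}

For any $e\ge m$, every pair with $\ba\succeq\bb$ arises from partitions in this way. Place its letters in every second row of an $e$-abacus, fill all sufficiently early positions, and leave the remaining positions empty. The partitions so obtained are $e$-regular.

\begin{lem}\label{L:del}
Let $D$ be $D_v$ or $D_l$.
\begin{enumerate}
\item $D\p{s\ba}{s\bb}=D\p\ba\bb$ for every letter $s$.
\item If the least (or the greatest) symbol lies in the same letters of $\ba$ as of $\bb$, then deleting it does not change $D\p\ba\bb$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\ba\succeq\bb$. Realise the pair by partitions, for some $e\geq m$ for which $l$ is admissible. Filling the first gap of the abacus deletes the first column, so (D2) gives the first statement. For the second, apply Proposition \ref{P:red} to the component $I$, and again to $I$ with an end residue removed.
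\end{proof}

\section{Combinatorial setup}\label{S:setup}

\subsection{Tame pairs}
Let $m=3$. The letters are $1,2,3$ and their complements $\bar1,\bar2,\bar3$. The diagram automorphism $\sigma$ acts by
\[
1\leftrightarrow\bar3,\qquad 2\leftrightarrow\bar2,\qquad 3\leftrightarrow\bar1 .
\]
It exchanges $\delta^1$ and $\delta^2$, and preserves $D_v$ and $D_l$. By Lemma \ref{L:del}, we may regard a pair for $m=2$ as a pair for $m=3$ in the letters $1,2$.

A pair is \emph{tame} if $\ba\succeq\bb$ and every $(\delta^1_i,\delta^2_i)$ has the form $(k,0)$, $(0,k)$ or $(1,1)$.

\subsection{Walks}
We introduce the following \emph{states}.
\begin{itemize}
\item $U(w)$, for a sequence $w$ of signs, where $U(-w)=U(w)$. Its flux is $(k,0)$, where $k$ is the number of signs $+$ in $w$. We write $\varnothing$ for the state with $w$ empty, and $U_h$ for $U(+-^h)$.
\item $O_{a,b}$, for $a,b\in\mathbb N_0$. Its flux is $(1,1)$.
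\item The images $U'(w)$, $U'_h$ and $O'_{a,b}$ of these under $\sigma$, with $\varnothing'=\varnothing$.
\end{itemize}
A symbol with a negative subscript means $0$. Put $\sg1=\sg\bar2=+$ and $\sg2=\sg\bar1=-$. Columns act on states by the rules below and their images under $\sigma$. First,
\begin{equation}\label{E:U}
\begin{aligned}
U(w)[3]&=U(w)[\bar3]=U(w),\\
U(w)\p st&=U(w\sg s)&&\text{if }\sg t=-,\\
U(w)\p st&=\textstyle\sum v^{|w_2|}\,U(w_1w_2)&&\text{if }\sg t=+ .
\end{aligned}
\end{equation}
Here $s$ and $t$ both have signs, and the sum is over all ways of writing the sequence $(-,w,\sg s)$ as $(w_1,-,+,w_2)$. Next,
\begin{equation}\label{E:open}
\varnothing\p13=O_{0,0},\qquad U_h\p23=O_{h+1,0},\qquad U_h\p{\bar3}{\bar2}=O_{h,0}+v^{h+1}O'_{0,0}.
\end{equation}
Finally, $O_{a,b}\,c$ is given by the following table.
\begin{equation}\label{E:O}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l||c|l}
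c&O_{a,b}\,c&c&O_{a,b}\,c\\ \hline
\p31&v^{a+b+1}\varnothing&[\bar1]&O_{a+1,b}\\
\p{\bar1}{\bar3}&0&[3]&O_{a,b+1}\\
\p32&v^{b+1}U_a&[2]&O_{a+1,b-1}+v^{b+1}O_{a+1,0}\\
\p{\bar2}{\bar3}&v^{b+1}U_{a-1}&[\bar3]&O_{a,b-1}+v^{b+1}O_{a,0}\\
\p{\bar1}{\bar2}&v^aU'_b&[\bar2],\ a>0&O_{a-1,b+1}+v^aO'_{b+1,0}\\
\p21&v^aU'_{b-1}+v^{a+b+1}U'_0&[\bar2],\ a=0&O_{0,b}\\
&&[1],\ a>0&O_{a-1,b}+v^aO'_{b,0}+v^{a+b+1}O_{0,0}\\
&&[1],\ a=0&O_{0,b-1}+v^{b+1}O_{0,0}
\end{array}
\end{equation}
These rules cover every column that can occur in a tame pair. A rule and its image overlap only in $\varnothing[s]=\varnothing$, which is counted once.

A \emph{walk} for a tame pair $\pi$ starts at $\varnothing$ and reads the columns from left to right. At each column it chooses one nonzero term of the relevant rule and moves to the state in that term. It necessarily ends at $\varnothing$. Its \emph{norm} $\|\omega\|$ is the sum of the exponents of $v$ in the chosen terms. Let $\Omega(\pi)$ be the set of walks for $\pi$.

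\begin{eg*}
Let $e=3$, $\mu=(7,6,2,1)$ and $\lambda=(6,5,3,2)$. Two nodes are moved, with residues $0$ and $1$, and the associated pair is $\p{2132}{3221}$. Applying the rules gives
\[
\varnothing\longrightarrow U'_0\longrightarrow O'_{0,0}+vO_{0,0}\longrightarrow U_0+v^2U_0\longrightarrow(v+v^3)\varnothing .
\]
There are two walks, of norms $1$ and $3$. By Theorem \ref{T:formula} below, $[S^\lambda:D^\mu]=2$ for $\mathfrak S_{16}$ in characteristic $3$.
\end{eg*}

\section{Main results}\label{S:main}

The next two theorems are proved in Sections \ref{S:walk} and \ref{S:bad}.

\begin{thm}\label{T:walk}
If $\pi$ is tame, then $D_v(\pi)=\sum_{\omega\in\Omega(\pi)}v^{\|\omega\|}$, and $D_l(\pi)=|\Omega(\pi)|$ for every $l$.
\end{thm}

\begin{thm}\label{T:bad}
For every prime $p$ there are pairs $\pi$ with $D_p(\pi)>D_0(\pi)$ of each of the following kinds:
\begin{enumerate}
\item[(A)] $m=4$, and each of $\delta^1,\delta^2,\delta^3$ has total rise at most $1$;
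\item[(B)] $m=3$, and $\delta^1$, $\delta^2$ have total rises at most $1$ and $2$ respectively.
\end{enumerate}
\end{thm}

Proposition \ref{P:red} and Theorem \ref{T:walk} give the closed formula at once.

\begin{thm}\label{T:formula}
Suppose that each component of $J\subsetneq\Z_e$ has at most two elements. Let $\lambda$ and $\mu$ lie in one block and have the same nodes of residues outside $J$. If some $\pi_I$ has a negative flux, then $d_{\lambda\mu}(v)=0=d^l_{\lambda\mu}$. If every $\pi_I$ is tame, then
\[
d_{\lambda\mu}(v)=\prod_I\sum_{\omega\in\Omega(\pi_I)}v^{\|\omega\|}
\qquad\text{and}\qquad
d^l_{\lambda\mu}=\prod_I|\Omega(\pi_I)|
\]
for every admissible $l$.
\end{thm}

If $|I|=1$, nonnegative flux already implies tameness. So the theorem covers all the decomposition numbers computed in \cite{TT} and \cite{CT}, with walks in place of well-nested latticed paths.

\begin{thm}\label{T:class}
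Let $e\ge2$, let $l>0$ be admissible, and let $\bk\in\mathbb N_0^{\Z_e}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\bk$ is sparse.
\item[(ii)] $d^l_{\lambda\mu}=d^0_{\lambda\mu}$ for all $(\lambda,\mu)$ with move vector $\bk$.
\item[(iii)] $d^l_{\lambda\mu}=d^0_{\lambda\mu}$ for all $(\lambda,\mu)$ with move vector $\bk$ and $\mu$ $e$-regular.
\end{enumerate}
When they hold, Theorem \ref{T:formula} computes $d_{\lambda\mu}(v)$ and $d^l_{\lambda\mu}$ for all these pairs. This applies in particular to every move of two nodes when $e\ge3$.
\end{thm}

\begin{proof}
Suppose that $\bk$ is sparse, and let $J$ be its support. Then $J\ne\Z_e$, and each component is a single residue or a set $\{r,r+1\}$ with $k_r=k_{r+1}=1$. In the second case, \eqref{E:rise} shows that a nonnegative flux takes only the values $0$ and $1$, so the pair is tame. Theorem \ref{T:formula} now gives (ii), and (ii) implies (iii).

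For the converse, call a vector \emph{bad} if (iii) fails for it. By (D2), placing the same long row on top of both partitions shows that cyclic shifts of bad vectors are bad.

Increasing any entry of a bad vector by $1$ also leaves it bad. To see this, place $e$ long rows on top of both partitions. Take the first $e-2$ of them to be of distinct lengths and the same in both. Take the last two to be $(y+e,y)$ for $\mu$ and $(y+e-1,y+1)$ for $\lambda$, with $y$ large. The old residues are unchanged, $\mu$ remains $e$-regular, and one further node is moved, of residue $y+1$. By (D2) and (D3), the decomposition numbers are unchanged.

Now suppose that $\bk$ is not sparse, so that $k_r\geq1$ and $k_{r-1}+k_{r+1}\ge2$ for some $r$. If $e\le3$ and all entries of $\bk$ are positive, then $\bk$ is bad, because $(1,\dots,1)$ is bad by (D3). Otherwise one of the following holds:
\begin{itemize}
\item $e\ge4$ and $k_{r-1},k_r,k_{r+1}\ge1$;
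\item $e\ge3$, $k_r\geq1$, and one of $k_{r\pm1}$ is at least $2$.
\end{itemize}
Take $p=l$ in Theorem \ref{T:bad}. Use a pair of kind (A) in the first case, and a pair of kind (B) or its image under $\sigma$ in the second. Realise it by $e$-regular partitions. By Proposition \ref{P:red} and \eqref{E:rise}, after a cyclic shift this yields a bad vector bounded above by $\bk$. Hence $\bk$ is bad.
\end{proof}

\section{Proof of Theorem \ref{T:walk}}\label{S:walk}

We treat the two assertions together. Either $(G,D)=(G_v,D_v)$, or $(G,D)=(G_l,D_l)$ and $v=1$. Extend $D$ linearly, and write $u\approx u'$ if $D(xuy)=D(xu'y)$ for all pairs $x$ and $y$.

\subsection{Local relations}
For now $m$ is arbitrary. Let $S$ be a letter of size $k$, with $2\le k<m$, and let $s\ge\min S$ be a symbol. Define $R(S,s)=(s,S)$ if $s\in S$. Otherwise let $s^-$ be the largest element of $S$ below $s$, and define $R(S,s)=(s^-,S\cup s\setminus s^-)$.

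\begin{lem}\label{L:ex}
Let $S$ and $s$ be as above.
\begin{enumerate}
\item If $|Y|=k$ and $t\in Y$, then $\p{S,s}{Y,t}\approx\p{R(S,s)}{t,Y}$.
\item Let $X=\{x_0<\dots<x_k\}$ and fix pairs $x,y$. There are scalars $z_1,\dots,z_k$ such that, with $z_0=z_{k+1}=0$,
\begin{align*}
D\big(x\,\p{S,s}{X\setminus x_j,\,x_j}\,y\big)&=z_j+vz_{j+1},\\
D\big(x\,\p{R(S,s)}{x_j,\,X\setminus x_j}\,y\big)&=z_{j+1}+vz_j\qquad(0\le j\le k).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The simple module $M$ of highest weight $\omega_1+\omega_k$ has embeddings $\iota$ into $\Lambda^k\otimes\Lambda^1$ and $\tilde\iota$ into $\Lambda^1\otimes\Lambda^k$. They send its extremal vectors to $(Y,t)$ and $(t,Y)$, where $t\in Y$. For $1\leq j\leq k$, apply $f_{x_j-1}\cdots f_{x_{j-1}}$ to the extremal vector with $Y=X\setminus x_j$ and $t=x_{j-1}$. The resulting vector has images
\[
(X\setminus x_j,\,x_j)+v\,(X\setminus x_{j-1},\,x_{j-1})
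\quad\text{and}\quad
(x_{j-1},\,X\setminus x_{j-1})+v\,(x_j,\,X\setminus x_j).
\]
These vectors and the extremal ones form a basis of $M$. Each is a monomial in divided powers applied to the highest weight vector, and is congruent to a word modulo $v$. So they form the canonical basis of $M$. They are also the classes of the indecomposable projectives over any field, since by (W1) the endomorphism algebras have graded dimension $1$ or $1+v^2$. Let $b$ be the one whose images have leading words $(S,s)$ and $R(S,s)$.

Now consider a tensor product with $M$ as one factor, and words $\ba',\ba''$. Let $g$ be the canonical basis vector, or the class of the indecomposable projective, with leading term $\ba'\otimes b\otimes\ba''$. Then $\iota(g)$ and $\tilde\iota(g)$ are again of the same kind. For $G_l$ this follows from (W3) and (W1). For $G_v$ it holds because the embeddings commute with the bar involutions and send standard basis vectors to words modulo $v$. Comparing leading words, using (W2) in the case of $G_l$, gives
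\[
\iota(g)=G(\ba'\,(S,s)\,\ba''),\qquad \tilde\iota(g)=G(\ba'\,R(S,s)\,\ba'').
\]
Expanding $g$ in the standard basis and applying the formulae above proves the lemma.
\end{proof}

Return to $m=3$. Order the letters of each size by $1<2<3$ and $\bar3<\bar2<\bar1$, and put
\[
2*1=\bar3,\quad3*1=\bar2,\quad3*2=\bar1,\qquad
\bar2*\bar3=1,\quad\bar1*\bar3=2,\quad\bar1*\bar2=3 .
\]
We write $\mathbf 1$ for the empty pair.

\begin{lem}\label{L:rel}
The following relations hold, together with their images under $\sigma$.
\begin{itemize}
\item[(X)] Let $s$ be barred and $t$ unbarred, with $st\ne\bar11$. Put $\widetilde{st}=ts$, except that $\widetilde{\bar22}=1\bar1$ and $\widetilde{\bar33}=2\bar2$. Then
\[
\p{st}{\bar xy}\approx\p{\widetilde{st}}{y\bar x}\quad(x\ne y),\qquad
\p{st}{\bar11}\approx v\p{\widetilde{st}}{1\bar1}.
\]
\item[(Y)] Let $s,t,x,y$ have equal size, with $x<y$. Then
\[
\p{st}{yx}\approx v\p{st}{xy}+\p{s*t}{y*x},
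\]
where the last term is omitted unless $s>t$.
\item[(C)] $\p{\bar11}{\bar11}\approx\mathbf1+v\p{\bar11}{\bar22}-v^2\p{\bar11}{\bar33}$.
\end{itemize}
\end{lem}

\begin{proof}
Relation (X) is Lemma \ref{L:ex} with $k=2$.

For the others, let $k\in\{2,3\}$ and $|S|=k-1$, and let $X=\{x_1<\dots<x_k\}\subseteq\{1,2,3\}$. Adjoin a new least symbol $x_0=0$ to $S$ and $X$, but to no other letter. By Lemma \ref{L:del}(2) and Lemma \ref{L:ex}(2) for four symbols,
\[
\sum_{j=1}^k(-v)^{j-1}D\big(x\,\p{S,s}{X\setminus x_j,\,x_j}\,y\big)=z_1=D\big(x\,\p{R(S\cup0,s)}{0,X}\,y\big).
\]
If $s<\min S$, then $R(S\cup0,s)=(0,S\cup s)$, and deleting the symbol $0$ leaves $D(x\p{S\cup s}Xy)$. Otherwise the first letter of $R(S\cup0,s)$ is not $0$, so the pair has a negative flux and the right-hand side vanishes. The case $k=2$ is (Y) for unbarred letters, and the case $k=3$ gives (C).
\end{proof}

\subsection{Reduction of prefixes}
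Write $u\equiv u'$ if $D(uy)=D(u'y)$ for all pairs $y$. This relation is implied by $\approx$ and is preserved by concatenation on the right. We have $[s]u\equiv u$ by Lemma \ref{L:del}, and $u\equiv0$ whenever $u$ has a negative flux.

Put $A=[\bar1]$, $B=[3]$ and $O=\p13$. By (X), $AB\approx BA$. We identify the states with pairs as follows. The state $U(w)$ is obtained from $w$ by replacing $+$ with $\p{\bar2}{\bar1}$ and $-$ with $A$, and $O_{a,b}=OA^aB^b$. The primed states are their images under $\sigma$.

It suffices to prove that \eqref{E:U}, \eqref{E:open} and \eqref{E:O} hold with $\equiv$ in place of equality. Indeed, applying them one column at a time then gives $\pi\equiv\sum_\omega v^{\|\omega\|}\mathbf1$, and $D(\mathbf 1)=1$.

\medskip\noindent\emph{The rules \eqref{E:U}.}
By (X), $B$ commutes with $A$ and with $\p{\bar2}{\bar1}$. Moving it to the front gives $U(w)B\equiv U(w)$. For $s,t\in\{1,2\}$, relation (Y) now gives
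\begin{equation}\label{E:bar}
U(w)\p st\equiv U(w)\p{3s}{3t}\equiv U(w)\p{3*s}{3*t},
\end{equation}
because $U(w)\p{3s}{t3}$ has a negative $\delta^2$. Note that $3*s$ has the same sign as $s$. Similarly, if the last column of $U(w)$ is $\p s{\bar1}$, then (Y) replaces $\p s{\bar1}[\bar3]$ by $\p{s*\bar3}2$, the other term having a negative $\delta^2$. By \eqref{E:bar} it follows that $U(w)[\bar3]\equiv U(w)$.

By \eqref{E:bar} it remains to treat $\p st$ with $s,t\in\{\bar2,\bar1\}$. If $t=\bar1$, the rule holds by definition. If $t=\bar2$, start from $A\,U(w)\p s{\bar2}$ and use (Y) to move this $\bar2$ leftwards through the second word. Each move contributes a factor $v$. It also produces an extra term exactly when the two corresponding letters of the first word are $\bar1\bar2$. In that term the two columns are replaced by $B$, which can be deleted. When $\bar2$ reaches the front, the flux is negative. The extra terms therefore give the stated sum.

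\medskip\noindent\emph{The rules \eqref{E:open}.}
By (X), $A\p23\approx\p23A$ and $\p{\bar2}{\bar1}\p23\approx OA$. Hence $U_h\p23\equiv O_{h+1,0}$. By (Y),
\[
A\p{\bar3}{\bar2}\approx\p23+v\p{\bar1}{\bar2}\p{\bar3}{\bar1},\qquad
\p{\bar2}{\bar1}\p{\bar3}{\bar2}\approx O+v[\bar2]\p{\bar3}{\bar1}.
\]
Since $U_{h-1}\p{\bar1}{\bar2}\equiv v^h\mathbf1$ by \eqref{E:U}, these give the last rule for $h>0$ and for $h=0$ respectively.

\medskip\noindent\emph{The rules \eqref{E:O}.}
The columns $A$ and $B$ need no argument. For the other columns $c$, the first two entries in each row below hold up to $\approx$, and each is a single instance of Lemma \ref{L:rel}. The third holds up to $\equiv$; it is one such instance followed by the rules already proved.
\[
\renewcommand{\arraystretch}{1.25}\small
\begin{array}{c|l|l|l}
c&Ac&Bc&Oc\\ \hline
\p31&vcA&vcB&v[1][3]\equiv v\mathbf1\\
\p{\bar1}{\bar3}&vcA&vcB&v\p{\bar22}{\bar33}\equiv0\\
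\p32&cA&vcB&v\p12[3]\equiv vU_0\\
\p{\bar1}{\bar2}&vcA&cB&[\bar2]\p23\equiv U'_0\\
\p{\bar2}{\bar3}&\p32+v\p{\bar1}{\bar3}\p{\bar2}{\bar1}&vcB&v\p{\bar21}{\bar33}\equiv0\\
\p21&vcA&\p{\bar1}{\bar2}+v\p31\p23&v[1]\p23\equiv vU'_0\\
{}[2]&cA&A+v\p32\p23&v\p12\p23\equiv vO_{1,0}\\
{}[\bar2]&B+v\p{\bar1}{\bar2}\p{\bar2}{\bar1}&cB&[\bar2]O\equiv O\\
{}[1]&E&[\bar2]+v\p31O&v[1]O\equiv vO\\
{}[\bar3]&[2]+v\p{\bar1}{\bar3}\p{\bar3}{\bar1}&E'&v[\bar3]O\equiv vO
\end{array}
\]
Here, by (C) and its image,
\[
E=\mathbf1+v\p{\bar1}{\bar2}\p12-v^2\p{\bar1}{\bar3}O,\qquad
E'=\mathbf1+v\p32\p{\bar3}{\bar2}-v^2\p31\p{\bar3}{\bar1}.
\]

For the first four columns, commute $c$ to the left as far as $O$ and apply \eqref{E:U} or its image. This gives the entries of \eqref{E:O}. The other six follow in order:
\begin{align*}
O_{a,b}\p{\bar2}{\bar3}&\equiv v^bO_{a-1,0}\p32B^b\equiv v^{b+1}U_{a-1}&&(a>0),\\
O_{a,b}\p21&\equiv v^a\big(U'_{b-1}+v^{b+1}U'_0\big)A^a\equiv v^aU'_{b-1}+v^{a+b+1}U'_0&&(b>0),\\
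O_{a,b}[2]&\equiv O_{a+1,b-1}+v^{b+1}U_a\p23&&(b>0),\\
O_{a,b}[\bar2]&\equiv O_{a-1,b+1}+v^aU'_b\p{\bar2}{\bar1}&&(a>0),\\
O_{a,b}[1]&\equiv O_{a-1,b}+v^aU'_b\p12&&(a>0),\\
O_{0,b}[1]&\equiv O_{0,b-1}[\bar2]+v^{b+1}O&&(b>0),\\
O_{a,b}[\bar3]&\equiv O_{a,b-1}+v^{b+1}U_a\p{\bar3}{\bar2}-v^{a+b+2}O'_{0,0}&&(b>0),\\
O_{a,0}[\bar3]&\equiv O_{a-1,0}[2]&&(a>0).
\end{align*}
In each omitted boundary case, $c$ commutes to the left up to a power of $v$, and the entry $Oc$ applies. Substituting \eqref{E:open} and its image gives \eqref{E:O}. In particular, the one negative term cancels against the second term of $v^{b+1}U_a\p{\bar3}{\bar2}$. This proves Theorem \ref{T:walk}. \qed

\section{Proof of Theorem \ref{T:bad}}\label{S:bad}

Put $n=p$. Let $\Omega_r$ denote a \emph{block} of $n$ adjacent red strands labelled $\omega_r$; it corresponds to a block of $n$ letters. We consider a word $\bb$ and the projectives attached to two loadings $P$ and $Q$.

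In case (A), where $m=4$ and we write $24$ for $\{2,4\}$ and so on,
\begin{align*}
\bb&=(24)^n(13)^n,\\
P&=\Omega_2\,2^{(n)}\,3^{(n)}\,1^{(n)}\;\Omega_2\,2^{(n)},\\
Q&=\Omega_2\,2^{(n-1)}\,3^{(n-1)}\,1^{(n-1)}\,2\;\Omega_2\,2^{(n-1)}\,3\;1\;2 .
\end{align*}
In case (B), where $m=3$,
\begin{align*}
\bb&=3^n\,\bar2^n\,2^n\,\bar3^n,\\
P&=\Omega_1\,1^{(n)}\,2^{(n)}\;\Omega_2\,2^{(n)}\;\Omega_1\,1^{(n)}\;\Omega_2,\\
Q&=\Omega_1\,1^{(n-1)}\,2^{(n-1)}\;\Omega_2\,2^{(n-1)}\,1\;\Omega_1\,1^{(n-1)}\,2\;\Omega_2\,2\;1 .
\end{align*}
We show that $P$ is a summand of $Q$ in characteristic $0$ but not in characteristic $p$, and then extract the required pair.

\subsection{The classes of $P$ and $Q$}
By (W1), in the two cases
\begin{equation}\label{E:P}
[P]=f_2^{(n)}\big((24)^n(12)^n\big),\qquad [P]=f_1^{(n)}\big(3^n\bar2^n1^n\big)\otimes\bar3^n .
\end{equation}
Each is $\bb$ plus lower words with coefficients in $v\mathbb N_0[v]$. So the endomorphism ring of $P$ is nonnegatively graded, with only the scalars in degree $0$. Over every field, therefore, $P$ is the indecomposable projective labelled by $\bb$.

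\begin{lem}\label{L:Q}
The coefficient of $\bb$ in $[Q]$ lies in $1+v\mathbb N_0[v]$.
\end{lem}

\begin{proof}
In case (A), a contributing term is determined by the positions $i$ and $j$, in the two blocks, of the letters left untouched by the divided powers. The first single $f_2$, and then $f_3$ and $f_1$, must act at $i$. The last $f_2$ must act at $j$. The exponent of $v$ is
\[
(i-1)+(n-i)+(j-1)+2\big((n-1)-(n-i)\big)-(n-j)=2(i+j-2).
\]

In case (B), let $i,j,k$ be the corresponding positions in the first three blocks. The divided powers contribute $i+j+k-3$ to the exponent. The two single operators $f_1$ must act at $i$ and at $k$, and contribute $n-1$ and $k-n$. The two single operators $f_2$ must act at $i$ and $j$. They contribute $i+j-2$ or $i+j$, according to their order. The exponent is therefore $2(i+j+k-3)$ or $2(i+j+k-3)+2$.

In both cases all exponents are nonnegative, and exactly one is zero.
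\end{proof}

\subsection{The intersection form}
We work over $\Z$. Reflection of diagrams gives a duality $*$ fixing $P$ and $Q$. It defines a symmetric form $\langle\psi,\psi'\rangle=\psi^*\psi'\in\Z$ on the homomorphisms $P\to Q$ of degree $0$. The rank of this form over a field is the multiplicity of $P$ as a graded summand of $Q$.

To evaluate the form we use the polynomial representation of $\tilde T$ \cite[Chapter 4]{We}, which has one variable for each black strand. Call the colour $2$ in case (A), and the colour $1$ in case (B), the \emph{parent} of the other colours. A \emph{support} of a black strand is a red strand of its colour or a black strand of its parent colour. The crossings act as follows.
\begin{itemize}
\item A strand $x$ moving rightwards across a red support multiplies by $x$.
\item A strand $x$ moving rightwards across a black support $y$ multiplies by $\pm(x-y)$.
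\item Two strands of equal colour cross by the divided difference operator.
\item Every other crossing only relabels the variables.
\end{itemize}
A thick strand corresponds to polynomials symmetric in its variables. Splitting it is inclusion. Merging two thick strands is, up to sign, division by $\prod(x-x')$ followed by summation over shuffles.

\begin{lem}\label{L:poly}
An endomorphism of $P$ of degree $0$ is the scalar obtained by applying any homogeneous lift of it to the polynomial $1$.
\end{lem}

\begin{proof}
We must show that an element $\kappa\in K$ of degree $0$, from $P$ to itself, sends $1$ to $0$. Give each red strand its own new variable $z$, and replace the factor $x$ for a red crossing by $x-z$.

A \emph{good point} for a loading assigns one of the variables $z$ to each black strand, subject to two conditions. Strands of equal colour receive distinct values, and each strand has the same value as some support to its left. The spaces of polynomials vanishing at all good points are preserved by the modified operators. For divided differences this holds because the values are distinct. For the other crossings, a good point of the target is also good for the source, unless a strand has just moved rightwards across the support that it needs. In that case the multiplying factor vanishes.

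A loading that begins with a black strand has no good points. Write $\kappa$ as a combination of diagrams of degree $0$ passing through such loadings, and apply the modified operators to $1$. The result has degree $0$, so it is the constant $\kappa(1)$, and it vanishes at every good point for $P$. Such a point exists: give each thick strand the variables of the nearest red block to its left. Hence $\kappa(1)=0$.
\end{proof}

\begin{lem}\label{L:n}
In both cases there is a map $\psi\colon P\to Q$ of degree $0$ with $\langle\psi,\psi\rangle=\pm n$.
\end{lem}

\begin{proof}
Put $h(x,y)=\sum_{i+j=n-1}x^iy^j$. Suppose that a thick strand of $P$ is split into a set $Y'$ of $n-1$ strands and a last strand $y$. Modulo the symmetric polynomials of positive degree in these $n$ variables,
\[
\prod_{y'\in Y'}(x-y')\equiv h(x,y),
\]
and merging the strands again extracts the coefficient of $y^{n-1}$, up to sign. In each case below $\psi^*\psi(1)$ is homogeneous of degree $0$, so we may compute modulo these symmetric polynomials for every thick strand of $P$. In particular $\psi$ has degree $0$, and Lemma \ref{L:poly} applies.

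\emph{Case \textup{(A)}.} Split a last strand off each of the four thick strands, and call these $b,x_3,x_1,y$ from left to right. Let $\psi$ move $b$, $x_3$ and $x_1$ rightwards to their places in $Q$. The strands $x_1$ and $x_3$ cross the second $2^{(n-1)}$, which contributes $h(x_1,y)h(x_3,y)$. In $\psi^*$ the strands $3^{(n-1)}$ and $1^{(n-1)}$ move rightwards across $b$, which contributes $h(x_3,b)h(x_1,b)$. So $\pm\psi^*\psi(1)$ is the coefficient of $(bx_1x_3y)^{n-1}$ in
\[
h(x_1,y)\,h(x_3,y)\,h(x_3,b)\,h(x_1,b).
\]
Each of the $n$ monomials of the first factor determines the monomials of the other three. The coefficient is therefore $n$.

\emph{Case \textup{(B)}.} Split last strands $a$, $b$ and $y$ off the first, second and fourth thick strands. Let $C$ be the third thick strand. The map $\psi$ first moves $b$ across the red block $\Omega_2$ and merges it with $C$, forming a set $H=\{b\}\cup C$ of $n+1$ strands. This sends $1$ to $b^n$ and then to $\pm1$. Next it splits $H$ into a set $H'$ of $n-1$ strands and two strands $x,w$. Finally it moves $a,x,w,y$ rightwards to their places in $Q$. Here $x$ and $w$ cross the second $1^{(n-1)}$, and $w$ crosses the last red block. Thus
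\[
\psi(1)\equiv\pm\,w^n\,h(x,y)\,h(w,y).
\]

Now apply $\psi^*$. Merging $y$ replaces $h(x,y)h(w,y)$ by $h(x,w)$. The strands $H'$ move rightwards across $a$ and merge with $x$ and $w$. Up to sign this gives
\[
F=\sum_{\substack{x,w\in H\\x\ne w}}\frac{w^n\,h(x,w)\prod_{g\in H'}(a-g)}{(x-w)\prod_{g\in H'}(x-g)(w-g)},\qquad H'=H\setminus\{x,w\},
\]
which is a homogeneous polynomial of degree $n-1$. The remaining operations set $C=0$, multiply by $h(a,b)$, and extract the coefficient of $(ab)^{n-1}$. The result is the value of $F$ at $C=0$ and $a=b=1$.

When $a=b$, only the terms with $b\in\{x,w\}$ survive. Adding the terms for $(x,w)=(b,c)$ and $(c,b)$ gives
\[
F|_{a=b}=-\sum_{c\in C}\frac{h(b,c)^2}{\prod_{g\in C\setminus c}(c-g)} .
\]
At $C=0$ the sum is the coefficient of $c^{n-1}$ in $h(b,c)^2$, which is $nb^{n-1}$. So $\psi^*\psi(1)=\pm n$.
\end{proof}

By Lemmas \ref{L:Q} and \ref{L:n}, the form has rank $1$ over $\mathbb Q$. It is therefore an integer multiple $\gamma\,\ell\otimes\ell$ of the square of an integral linear form $\ell$. Since $\gamma\,\ell(\psi)^2=\pm p$, we have $\gamma=\pm p$, so the form vanishes modulo $p$. No nontrivial grading shift of $P$ is a summand of $Q$, by Lemma \ref{L:Q} and self-duality. Hence, as an ungraded summand of $Q$, the module $P$ has multiplicity $1$ in characteristic $0$ and multiplicity $0$ in characteristic $p$.

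\subsection{Conclusion of the proof}
Expand $[Q]$ in the basis $G_p$ and apply \eqref{E:adj}. By the previous paragraph there is a word $\bc\succ\bb$, occurring in $[Q]$, with $\alpha_{\bb\bc}>0$. For every word $\bb'$ occurring in $[P]$, we then have
\begin{equation}\label{E:diff}
D_p\p\bc{\bb'}-D_0\p\bc{\bb'}\ge\alpha_{\bb\bc}\,D_0\p\bb{\bb'}>0 .
\end{equation}
It remains to choose $\bb'$.

Let $\delta$ be the flux of $\p\bc\bb$. In any word of $[Q]$, an operator applied before a block is attached has acted on the earlier blocks. Comparing $Q$ with $P$ therefore gives
\[
\text{(A)}\quad\delta^1_n,\delta^3_n\le1,\ \ \delta^2_n=0;\qquad\qquad
\text{(B)}\quad\delta^1_n,\delta^1_{3n}\le1,\ \ \delta^1_{2n}=0,\ \ \delta^2_{2n}\le2 .
\]

In case (A), the letter $24$ minimises $|S\cap[1,r]|$ for $r=1,3$, and $13$ maximises it. So $\delta^1$ and $\delta^3$ weakly increase on the first block and weakly decrease on the second. Each has total rise at most $1$. The flux $\delta^2$ rises only at a letter $12$ of $\bc$, and falls only at a letter $34$. In the first block each $12$ raises $\delta^1$, and in the second block each $34$ lowers $\delta^1$. Hence $\delta^2$ rises and falls at most once in each block.

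In case (B), the same reasoning shows that $\delta^2$ weakly increases on the first two blocks and weakly decreases on the last two. Its total rise is at most $2$. Likewise $\delta^1$ weakly increases on the first and third blocks, and weakly decreases on the second and fourth.

Put $r=2$ in case (A) and $r=1$ in case (B). We have shown that $\delta^r$ is the indicator function of at most two intervals, and that the other fluxes have the required total rises. If there is at most one interval, take $\bb'=\bb$.

Otherwise, let $i$ be the position where $\delta^r$ first falls and $j>i$ the position where it rises again. In case (A) we have $b_i=24$ and $b_j=13$; replace them by $34$ and $12$. In case (B) we have $b_i=\bar2$ and $b_j=2$; replace them by $\bar1$ and $1$. The resulting word $\bb'$ occurs in $[P]$ by \eqref{E:P}. Passing from $\bb$ to $\bb'$ fills the gap between the two intervals and leaves the other fluxes unchanged. By \eqref{E:diff}, the pair $\p\bc{\bb'}$ has all the required properties. This proves Theorem \ref{T:bad}. \qed

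\begin{thebibliography}{99}

\bibitem{BS} C. Bowman, L. Speyer, `Kleshchev's decomposition numbers for diagrammatic Cherednik algebras', {\em Trans. Amer. Math. Soc.} \textbf{370}, 2018; arXiv:1507.06631.

\bibitem{removal} J. Chuang, H. Miyachi, K. M. Tan, `Row and column removal in the $q$-deformed Fock space', {\em J. Algebra} \textbf{254}, 2002.

\bibitem{CMT} J. Chuang, H. Miyachi, K. M. Tan, `Kleshchev's decomposition numbers and branching coefficients in the Fock space', {\em Trans. Amer. Math. Soc.} \textbf{360}, 2008.

\bibitem{CT} J. Chuang, K. M. Tan, `Canonical bases for Fock spaces and tensor products', {\em Adv. Math.} \textbf{302}, 2016; arXiv:1503.03616.

\bibitem{D} S. Donkin, {\em The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.

\bibitem{HY} J. Hong, O. Yacobi, `Polynomial representations and categorifications of Fock space', {\em Algebr. Represent. Theory} \textbf{16}, 2013; arXiv:1101.2456.

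\bibitem{J1} G. D. James, {\em The representation theory of the symmetric groups}, Lecture Notes in Math. 682, 1978.

\bibitem{J2} G. D. James, {\em Representations of general linear groups}, London Math. Soc. Lecture Note Ser. 94, 1984.

\bibitem{KK} M. Khovanov, G. Kuperberg, `Web bases for $\mathfrak{sl}(3)$ are not dual canonical', {\em Pacific J. Math.} \textbf{188}, 1999.

\bibitem{KLMS} M. Khovanov, A. Lauda, M. Mackaay, M. Sto\v{s}i\'c, `Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$', {\em Mem. Amer. Math. Soc.} \textbf{219}, 2012.

\bibitem{K} A. Kleshchev, `On decomposition numbers and branching coefficients for symmetric and special linear groups', {\em Proc. London Math. Soc. (3)} \textbf{75}, 1997.

\bibitem{LS} A. Lascoux, M.-P. Sch\"utzenberger, `Polyn\^omes de Kazhdan et Lusztig pour les grassmanniennes', {\em Ast\'erisque} \textbf{87--88}, 1981.

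\bibitem{Le} B. Leclerc, `Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$', {\em Transform. Groups} \textbf{8}, 2003.

\bibitem{LW} I. Losev, B. Webster, `On uniqueness of tensor products of irreducible categorifications', {\em Selecta Math.} \textbf{21}, 2015; arXiv:1303.1336.

\bibitem{Lu} G. Lusztig, {\em Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{M} A. Mathas, {\em Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Amer. Math. Soc., 1999.

\bibitem{Sh} P. Shan, `Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras', {\em Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{44}, 2011; arXiv:0811.4549.

\bibitem{TT} K. M. Tan, W. H. Teo, `Sign sequences and decomposition numbers', {\em Trans. Amer. Math. Soc.} \textbf{365}, 2013; arXiv:1105.4405.

\bibitem{VV} M. Varagnolo, E. Vasserot, `On the decomposition matrices of the quantized Schur algebra', {\em Duke Math. J.} \textbf{100}, 1999.

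\bibitem{Wa} K. Wada, `Induction and restriction functors for cyclotomic $q$-Schur algebras', {\em Osaka J. Math.} \textbf{51}, 2014; arXiv:1112.6068.

\bibitem{We} B. Webster, `Knot invariants and higher representation theory', {\em Mem. Amer. Math. Soc.} \textbf{250}, 2017.

\bibitem{Wi} G. Williamson, `On torsion in the intersection cohomology of Schubert varieties', {\em J. Algebra} \textbf{475}, 2017; arXiv:1512.08295.

\end{thebibliography}
\end{document}
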